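\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\title[Basepoint-free theorems without bigness]{Basepoint-free theorems for quasi-log schemes without bigness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nqklt}{Nqklt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bV}{\mathbb V}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
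\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fujino's basepoint-free theorem of Reid--Fukuda type concerns a nef line bundle $L$ on a quasi-log scheme $[X,\omega]$, proper over a base, such that $qL-\omega$ is nef and log big. We weaken log bigness to log abundance. If $L$ is semi-ample on the non-qlc locus, then it is semi-ample exactly when its Iitaka dimension and its numerical dimension agree on every union of qlc strata. On the normalization of a single stratum, this equality follows from the existence of good minimal models for kawamata log terminal pairs. On unions it is not automatic, even when $L=\omega$ and $X$ is a curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

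Consider first a projective kawamata log terminal (klt) pair $(X,\Delta)$, a nef Cartier divisor $L$ on $X$, and a number $q>0$. If $qL-(K_X+\Delta)$ is nef and big, then $L$ is semi-ample by the Kawamata--Shokurov theorem. Kawamata \cite{ka85} found that bigness is not essential: it is enough that $qL-(K_X+\Delta)$ and $L$ be nef and abundant.

The first of these two theorems extends to Ambro's quasi-log schemes \cite{am03}, which may be reducible, non-reduced, and of mixed dimension. Let $[X,\omega]$ be a quasi-log scheme with non-qlc locus $X_{-\infty}$, let $\pi\colon X\to S$ be proper, and let $L$ be $\pi$-nef. Suppose that $qL-\omega$ is $\pi$-nef, and $\pi$-big on every qlc stratum. Fujino \cite[Theorem 1.1]{source} proved that if all large multiples of $L$ are $\pi$-generated on $X_{-\infty}$, then the same is true on $X$. Our aim is to remove the bigness from this theorem.

For a subvariety $\Gamma\subset X$ and a $\pi$-nef $\bR$-line bundle $N$, let $\nu_S(\Gamma,N)$ be the sum of $\dim\pi(\Gamma)$ and the numerical dimension of $N$ on the generic fiber of $\Gamma\to\pi(\Gamma)$. We call $N$ \emph{nef and log abundant over $S$ with respect to $[X,\omega]$} if the following hold for every qlc stratum $W$:
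\begin{itemize}
\item[(a)] $N$ is abundant over $S$ on $W$ (see Definition \ref{def-ab}; this depends only on the normalization of $W$), and
\item[(b)] $\nu_S(\Gamma,N)<\nu_S(W,N)$ for every subvariety $\Gamma\subset W\cap X_{-\infty}$.
\end{itemize}
If $N$ is nef and log big, then $\nu_S(W,N)=\dim W$, and both conditions hold. Condition (b) is empty for quasi-log canonical pairs.

Let $T$ be a union of qlc strata, with its reduced structure. We write $\nu_S(T,L)$ for the maximum of $\nu_S(W,L)$ over the components $W$ of $T$. We write $\kappa_S(T,L)$ for the largest dimension of the image of a rational map
$$
T\dashrightarrow \bP_S\bigl(\pi_*\cO_T(mL)\bigr),\qquad m\geq1.
$$
Here the sections are taken on $T$ itself and not on its normalization.

\begin{thm}[Basepoint-free theorem in the log abundant case]\label{main1}
Let $[X,\omega]$ be a quasi-log scheme and let $\pi\colon X\to S$ be a proper morphism of schemes. Let $L$ be a $\pi$-nef line bundle whose restriction to $X_{-\infty}$ is $\pi$-semi-ample. Suppose that $qL-\omega$ is nef and log abundant over $S$ with respect to $[X,\omega]$ for some real number $q>0$. Then $L$ is $\pi$-semi-ample if and only if
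\begin{equation}\label{crit}
\kappa_S(T,L)=\nu_S(T,L)\quad\text{for every nonempty union $T$ of qlc strata.}
\end{equation}
\end{thm}

Our second theorem shows that \eqref{crit} can fail only because of the way in which the strata are glued. It uses the following statement on ordinary pairs.
\begin{itemize}
\item[$(\mathrm A_d)$] Every projective klt pair of dimension at most $d$, with real coefficients and pseudo-effective log canonical divisor, has a good minimal model.
\end{itemize}
This is classical for $d\leq3$. For arbitrary $d$, it follows from the nonvanishing and log abundance theorems of the recent preprint \cite{openai} (see also \cite{hjl}), together with \cite{has} and Shokurov's polytopes. We keep it as a hypothesis so that the dependence on these preprints is visible. Theorem \ref{main1} does not use it.

\begin{thm}\label{main2}
Let $[X,\omega]$, $\pi$, $L$, and $q$ satisfy the hypotheses of Theorem \ref{main1}, and put $N=qL-\omega$. Let $d$ be the maximum of $\dim W-\nu_S(W,N)$ over the qlc strata $W$, and assume $(\mathrm A_d)$.
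\begin{itemize}
\item[(i)] $L$ is abundant over $S$ on every qlc stratum.
\item[(ii)] If $\nu_S(W',N)<\nu_S(W,N)$ for all qlc strata $W'\subsetneq W$, then $L$ is $\pi$-semi-ample.
\end{itemize}
\end{thm}

The log big case is precisely the case $d=0$. The inequalities in (ii) are then automatic, and the proof also gives freeness of all large multiples as in \cite{source} (see Remark \ref{rem-big}). For normal varieties we obtain:

\begin{cor}\label{cor}
Let $[X,\omega]$ be a quasi-log scheme such that $X$ is a normal variety, let $\pi\colon X\to S$ be proper, and let $L$ be a $\pi$-nef line bundle. Suppose that $N=qL-\omega$ is $\pi$-nef and satisfies {\em(a)} and {\em(b)} for $W=X$, where $q>0$. Assume $(\mathrm A_d)$ for $d=\dim X-\nu_S(X,N)$. Then $L$ is $\pi$-semi-ample if and only if its restriction to $\Nqklt(X,\omega)$ is.
\end{cor}

The closest earlier results are as follows. The log big theorem was stated in \cite{am03}, and proved in \cite{f16} for projective morphisms and in \cite{source} in general. Kawamata's theorem was extended by Fukuda \cite{fukuda} and Fujino \cite[Theorem 1.1]{f12} to log canonical pairs on whose non-klt locus $L$ is semi-ample. Their statements contain an abundance hypothesis on a second divisor $q'L-(K_X+\Delta)$, which is absent from Corollary \ref{cor}. Versions for generalized pairs, whose underlying varieties are normal, are due to Chaudhuri \cite{ch}. For semi-log canonical pairs and $L=K_X+\Delta$, Fujino--Gongyo \cite{fg14} and Hacon--Xu \cite{hx} proved that semi-ampleness descends from the normalization.

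In view of the last result, one might hope to delete \eqref{crit} from Theorem \ref{main1}. This is impossible. In Example \ref{ex1} we construct a quasi-log canonical curve $[X,\omega]$ on which $\omega$ is numerically trivial but not torsion. Example \ref{ex2} shows that (b) cannot be deleted either.

Here is the idea of the proof of Theorem \ref{main1}. We group the qlc strata into clusters, joining $W'\subset W$ when $qL-\omega$ has the same numerical dimension on both, and we add one cluster at a time. A cluster with one member is treated by basic slc-trivial fibrations and the X-method. This follows \cite{f12} and \cite{source}, but takes place on the base of the fibration defined by $qL-\omega$. For a larger cluster, a section can be extended to each member separately, and the extensions need not agree. Condition \eqref{crit} allows us to compare them on a single finite Galois cover. Their differences lie in one Galois invariant subspace (see Lemma \ref{lem-test}), and so their average is again an extension. The argument is scheme-theoretic, as it must be when $X_{-\infty}$ is non-reduced. For Theorem \ref{main2} we combine the minimal model program with the hyperbolicity of period maps.

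Sections \ref{sec2} and \ref{sec3} fix the terminology and prepare suitable quasi-log resolutions. Section \ref{sec4} contains the extension lemmas, and Section \ref{sec5} proves Theorem \ref{main1}. Section \ref{sec6} supplies the Hodge theoretic input for Section \ref{sec7}, where we prove Theorem \ref{main2} and Corollary \ref{cor}. The examples are in Section \ref{sec8}.

All schemes are separated and of finite type over $\bC$, and varieties are integral. A \emph{contraction} is a proper morphism $f$ with $f_*\cO=\cO$. We write line bundles additively, and we often use the same letter for a divisor and its pull-backs.

\section{Preliminaries}\label{sec2}

We write $\kappa_\iota$ for the invariant Iitaka dimension and $\kappa_\sigma$ for Nakayama's numerical dimension \cite{nakayama}. The number $\nu_S$ is defined for any variety proper over $S$, and it is unchanged by pull-back along a proper surjective morphism. A line bundle on a normal variety is semi-ample over $S$ if its pull-back along a proper surjective morphism is so (see \cite[1.20]{fujita}).

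\begin{defn}\label{def-ab}
Let $W$ be a variety proper over $S$, and let $N$ be an $\bR$-line bundle on $W$ which is nef over $S$. We say that $N$ is \emph{abundant over $S$} if there are a resolution $W_1\to W$ and a contraction $h\colon W_1\to V$ of smooth varieties projective over $S$ such that $N\sim_\bR h^*H$, where $H$ is nef and big over $S$. Bigness over $S$ always refers to the generic fiber over the image in $S$.
\end{defn}

For a line bundle $N$, this is equivalent to the equality $\kappa=\nu$ on the generic fiber of a resolution. In that case we may take $H$ and the linear equivalence to be rational (see \cite[Proposition 6-1-3]{kmm}).

\begin{lem}\label{lem-ab}
In Definition \ref{def-ab}, let $S$ be affine and let $W^\nu$ be the normalization of $W$.
\begin{itemize}
\item[(1)] Every subvariety $\Gamma\subset W_1$ satisfies $\nu_S(\Gamma,N)\leq\dim V$. Equality holds if and only if $h(\Gamma)=V$.
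\item[(2)] If $E$ is an effective divisor on $W_1$ which is exceptional over $W^\nu$, then $h_*\cO_{W_1}(E)$ has rank one.
\item[(3)] If a line bundle $L$ is also nef and abundant over $S$, then so is $N+L$. We can choose the contraction for $N+L$ so that $L$ is $\bQ$-linearly equivalent to a pull-back from its base. Moreover, $\nu_S(\Gamma,N)<\nu_S(W,N)$ implies $\nu_S(\Gamma,N+L)<\nu_S(W,N+L)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) follows from $\nu_S(\Gamma,N)=\nu_S(h(\Gamma),H)$.

For (2), write $H\sim_\bR A+D$ with $A$ ample and $D\geq0$. Let $F$ be a fiber of $W_1\to W^\nu$. Then $h(F)$ is connected and $H$ is numerically trivial on it. Hence $h(F)$ is a point if it meets $V\setminus\Supp D$. So for every open set $U\subset V\setminus\Supp D$, the set $h^{-1}(U)$ is the preimage of an open subset of $W^\nu$. Therefore $h_*\cO_{W_1}(E)=\cO_V$ outside $\Supp D$.

For (3), let $V'$ be the base for $L$. Take the Stein factorization of the map from a common resolution to $V\times_SV'$, and resolve it. By Kodaira's lemma, the sum of the two nef and big divisors is big on the new base. Since the new base dominates $V$, the last assertion follows from (1).
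\end{proof}

\section{Quasi-log schemes and basic slc-trivial fibrations}\label{sec3}

For a simple normal crossing pair $(Y,B)$, we put
$$
\Delta=\{B\}+B^{=1},\qquad G=\Delta-B=\lceil-(B^{<1})\rceil-\lfloor B^{>1}\rfloor .
$$
If $\Gamma$ is a stratum of $(Y,B)$ or a union of components of $Y$, we define $B_\Gamma$ by adjunction: $K_\Gamma+B_\Gamma=(K_Y+B)|_\Gamma$. The divisor $G$ of $(\Gamma,B_\Gamma)$ is the restriction of that of $(Y,B)$. For a divisorial valuation $v$ of a component $Y_i$, we write $a(v)$ for its log discrepancy with respect to $(Y_i,B_{Y_i})$.

A \emph{quasi-log scheme} $[X,\omega]$ comes with a \emph{quasi-log resolution}. This is a proper morphism $f\colon(Y,B)\to X$ from a globally embedded simple normal crossing pair such that $K_Y+B\sim_\bR f^*\omega$ and such that pull-back of functions identifies $\cI_{X_{-\infty}}$ with $f_*\cO_Y(G)$. The \emph{qlc strata} are the images of strata of $(Y,B)$ which are not contained in $X_{-\infty}$. Note that $B^{>1}$ is mapped into $X_{-\infty}$, and that $f$ has nonempty connected fibers over $X\setminus X_{-\infty}$. By \cite[Theorem 4.9]{f17b}, it suffices in this definition that $(Y,B)$ be a simple normal crossing pair, not necessarily embedded.

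\begin{lem}\label{lem-res}
For each qlc stratum $W$, fix a resolution $W_1\to W$. There is a quasi-log resolution with $Y$ quasi-projective and with the following properties.
\begin{itemize}
\item[(1)] Every stratum of $(Y,B)$ lies in a component of $Y$ with the same image in $X$.
\item[(2)] Let $Y_W$ be the union of the components of $Y$ with image $W$. Then every stratum of $Y_W$ dominates $W$, and $Y_W\to W$ lifts to $W_1$.
\end{itemize}
\end{lem}

\begin{proof}
By \cite[Proposition 6.3.1]{book}, we may replace the ambient pair with the crepant pair on a log resolution, and $Y$ with the union of the divisors of coefficient one that are mapped into $Y$. First make $Y$ quasi-projective. Next, for each stratum $\Gamma$ whose image is a qlc stratum $W$, choose a nonzero ideal on $\Gamma$ whose blow-up resolves $\Gamma\dashrightarrow W_1$. Principalize the preimages of these ideals in the structure sheaf of the ambient space. Every new stratum over $W$ maps onto an old one, so it lifts to $W_1$.

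Finally, blow up all strata of $(Y,B)$ in the ambient space, in increasing order of dimension. The new components correspond to the old strata. Those containing a given new stratum correspond to a chain of old strata, and the new stratum maps onto the smallest member of the chain. This proves (1), and hence the first part of (2). The lifts of the components of $Y_W$ agree on their intersections, because these dominate $W$. So they glue.
\end{proof}

We always use such a resolution. Let $X'$ be the scheme-theoretic union of $X_{-\infty}$ and some qlc strata. Let $Y'$ be the union of the components mapped into $X'$, and let $Y''$ be the union of the others. Adjunction (see \cite[Theorem 6.3.5 (i)]{book} and its proof) says that
\begin{equation}\label{ideal}
\cI_{X'}=f_*\cO_{Y''}(G-Y'|_{Y''}).
\end{equation}
It also says that, if $X'\neq X_{-\infty}$, then $(Y',B_{Y'})\to X'$ is a quasi-log resolution. Its non-qlc locus is $X_{-\infty}$, and its qlc strata are those of $X$ contained in $X'$.

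A \emph{basic slc-trivial fibration} is a projective contraction $\varphi\colon(Y,B)\to V$ from a simple normal crossing pair to a normal variety with the following properties: all strata of $Y$ dominate $V$, no component of $B^{>1}$ does, $K_Y+B\sim_\bR\varphi^*D$ for some $\bR$-Cartier divisor $D$, and $\varphi_*\cO_Y(G)$ has rank one. The equality $\varphi_*\cO_Y=\cO_V$ follows from the other conditions \cite[Remark 3.3]{fh}. A generically finite base change gives an \emph{induced} basic slc-trivial fibration, which is crepant over $(Y,B)$ and agrees with the fiber product over a dense open subset of the base \cite[Definition 3.4]{fh}.

The discriminant b-divisor $\mathbf B$ is given by
\begin{equation}\label{disc}
1-\coeff_Q\mathbf B=\min\bigl\{a(v)/r\ :\ v|_{\bC(V)}=r\cdot\operatorname{ord}_Q,\ r>0\bigr\}
\end{equation}
for prime divisors $Q$ over $V$. The moduli b-divisor is $\mathbf M=\overline D-\mathbf K-\mathbf B$. By \cite[Corollary 5.2]{fh}, both $\mathbf K+\mathbf B$ and $\mathbf M$ descend to a sufficiently high model of $V$, and there $\mathbf M$ is nef on complete curves.

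The next lemma is a form of the normalization theorem used in \cite{source}.

\begin{lem}\label{lem-norm}
Let $f_W\colon Y_W\to W^\nu$ be the induced morphism. Then $f_{W*}\cO_{Y_W}(G)\subset\cO_{W^\nu}$. Moreover, $f_W\colon (Y_W,B_{Y_W})\to W^\nu$ is a basic slc-trivial fibration whose discriminant on $W^\nu$ is effective.
\end{lem}

\begin{proof}
By adjunction we may assume that $X=X_{-\infty}\cup W$. Let $Y'$ be the union of the components of $Y$ outside $Y_W$. By \eqref{ideal}, the sheaf $\mathcal J=f_{W*}\cO_{Y_W}(G-Y'|_{Y_W})$ is contained in $\cO_{W^\nu}$. Since $Y'$ does not dominate $W$, the sheaf $f_{W*}\cO_{Y_W}(G)$ has rank one.

Let $Q$ be a prime divisor on $W^\nu$ with local parameter $x$. For a prime divisor of $Y_W$ with image $Q$, let $b$ be its coefficient in $B_{Y_W}$ and let $r$ be its multiplicity in $f_W^*Q$. If $1-b>r$ for all these divisors, then none of them lies in $Y'$, and $x^{-1}\in\mathcal J$ at the generic point of $Q$. This is absurd. So one of them satisfies $1-b\leq r$. Hence the discriminant is effective at $Q$. The coefficient of this divisor in $G$ is less than $r$, so sections of $f_{W*}\cO_{Y_W}(G)$ have no pole along $Q$.
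\end{proof}

\section{Integrable sections}\label{sec4}

In this section, $S$ is affine and $\varphi\colon(Y,B)\to V$ is a basic slc-trivial fibration with $V$ projective over $S$. A subvariety of $Y$, or a valuation, is \emph{horizontal} if it, or its center, dominates $V$. Otherwise it is \emph{vertical}. Let $T$ be the union of the vertical strata of $(Y,B)$, and put
$$
\cF_Y=\cI_T\otimes\cO_Y(G).
$$
For a horizontal stratum $\Gamma$, define $\cF_\Gamma$ in the same way from $(\Gamma,B_\Gamma)$. There is an exact sequence
\begin{equation}\label{seq}
0\to\cI_{T\cup\Gamma}\otimes\cO_Y(G)\to\cF_Y\to\cF_\Gamma\to0 .
\end{equation}

Let $u$ be a rational section of a line bundle $\cL$ on an open subset of $Y$, and assume that $u$ is regular at all points over the generic point of $V$. We call $u$ \emph{integrable} if $v(u)+a(v)>0$ for every vertical divisorial valuation $v$ whose center meets this open set. We use the same term on horizontal strata. Integrability is invariant under crepant proper generically finite pull-backs, since $v(u)$ and $a(v)$ are both multiplied by the ramification index.

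\begin{lem}\label{lem-int}
The section $u$ is integrable if and only if it is a section of $\cF_Y\otimes\cL$. The same holds on each horizontal stratum.
\end{lem}

\begin{proof}
Let $a_\Delta$ be the log discrepancy of $(Y,\Delta)$. Then
$$
v(u)+a(v)=\bigl(v(u)+v(G)\bigr)+a_\Delta(v).
$$
We have $a_\Delta\geq0$, and the centers of the valuations with $a_\Delta(v)=0$ are the strata other than the components of $Y$. So sections of $\cF_Y\otimes\cL$ are integrable. Conversely, let $u$ be integrable. The inequalities for the vertical prime divisors of $Y$, along which $Y$ is generically smooth, show that $u$ is a section of $\cL(G)$ in codimension one. Since $Y$ is $S_2$, it is a section everywhere. The inequalities for the valuations with $a_\Delta(v)=0$ show that this section vanishes on $T$. The proof on a stratum is identical.
\end{proof}

For the rest of this section, assume that $\cL-(K_Y+B)\sim_\bR\varphi^*H$ with $H$ nef and big over $S$.

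\begin{lem}\label{lem-inj}
Let $T'\supset T$ be a union of strata of $(Y,B)$, and let $U\subset V$ be a dense open set. Then the restriction
$$
H^1(Y,\cI_{T'}\otimes\cL(G))\to H^1(\varphi^{-1}(U),\cI_{T'}\otimes\cL(G))
$$
is injective.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-res} and \eqref{ideal} to the quasi-log canonical pair $[Y,K_Y+\Delta]$. We get a simple normal crossing pair $(Y'',\Delta'')$ with $\Delta''$ a boundary, a proper morphism $\mu\colon Y''\to Y$, and a Cartier divisor $G''$ such that
$$
\cI_{T'}=\mu_*\cO_{Y''}(G''),\qquad K_{Y''}+\Delta''-G''\sim_\bR\mu^*(K_Y+\Delta).
$$
No stratum of $(Y'',\Delta'')$ is mapped into $T'$, so all of them dominate $V$. Put $\psi=\varphi\circ\mu$ and $\mathcal D=\cO_{Y''}(G'')\otimes\mu^*(\cL(G))$. Then $\mathcal D-(K_{Y''}+\Delta'')\sim_\bR\psi^*H$. The torsion-free and vanishing theorems \cite[Theorems 5.6.2 and 5.8.2]{book} show that $R^1\psi_*\mathcal D$ is torsion-free and that $H^1(V,\psi_*\mathcal D)=0$. We obtain injections
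$$
H^1(Y,\mu_*\mathcal D)\hookrightarrow H^1(Y'',\mathcal D)\hookrightarrow H^0(V,R^1\psi_*\mathcal D)\hookrightarrow H^0(U,R^1\psi_*\mathcal D).
$$
Their composite factors through the map in the statement.
\end{proof}

\begin{lem}\label{lem-test}
Assume moreover that $\cL$ is pulled back from $V$, and let $u\in H^0(V,\cL)$. Let $\Gamma$ be any horizontal stratum of $(Y,B)$. Then $u$ is integrable on $Y$ if and only if it is integrable on $\Gamma$.
\end{lem}

\begin{proof}
One direction is restriction. Suppose that $u|_\Gamma\in H^0(\Gamma,\cF_\Gamma\otimes\cL)$. Over a dense open subset of $V$, the section $u$ itself lifts $u|_\Gamma$ to $\cF_Y\otimes\cL$. By \eqref{seq} and Lemma \ref{lem-inj}, there is therefore a global lift $u'$. Since $\varphi_*\cO_Y(G)$ has rank one, $u'-u$ comes from a rational section on $V$. It vanishes on $\Gamma$, which dominates $V$. Hence $u=u'$ is integrable on $Y$.
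\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec5}

We begin with the inductive step, for which we fix the following setting. The scheme $S$ is affine, and $L$ and $N=qL-\omega$ are $\pi$-nef. Let $X'$ be the union of $X_{-\infty}$ and some qlc strata, and let $\cC$ be the set of qlc strata not contained in $X'$. We allow $X'=\emptyset$. We assume that there is an integer $n$ with these properties.
\begin{itemize}
\item[(S1)] For each $W\in\cC$ there is a contraction $h_W\colon W_1\to V_W$ for $N$ as in Definition \ref{def-ab}, with $\dim V_W=n$ and $L\sim_\bQ h_W^*L_W$ for some $\bQ$-divisor $L_W$.
\item[(S2)] We have $\nu_S(\Gamma,N)<n$ for each $W\in\cC$ and each subvariety $\Gamma\subset W\cap X'$.
\item[(S3)] $L|_{X'}$ is semi-ample.
\end{itemize}
Choose $f$ as in Lemma \ref{lem-res}. We put $Y_\cC=\bigcup_{W\in\cC}Y_W$, and we let $Y'$ be the union of the other components. By Lemmas \ref{lem-ab} and \ref{lem-norm}, each
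$$
\varphi_W\colon(Y_W,B_{Y_W})\to V_W
$$
is a basic slc-trivial fibration. By Lemma \ref{lem-ab} (1), the set $Y_W\cap f^{-1}(X')$ does not dominate $V_W$, while every stratum of $(Y_W,B_{Y_W})$ over a member of $\cC$ does. So the union of the vertical strata is $Y'\cap Y_W$. Consequently $\cF_{Y_W}$ is the restriction of the line bundle
$$
\cF=\cO_{Y_\cC}(G-Y'|_{Y_\cC}),\qquad\text{and}\qquad f_*\cF=\cI_{X'}.
$$

\begin{lem}\label{lem-ext}
Let $m\geq q$ be an integer and let $s\in H^0(X',mL)$. Choose an open cover $\{U_i\}$ of $X$ and lifts $s_i\in H^0(U_i,mL)$ of $s$. For each $W\in\cC$ there is a section $s_W\in H^0(W^\nu,mL)$ such that $s_W-s_i$ is integrable on $Y_W\cap f^{-1}(U_i)$ for every $i$.
\end{lem}

\begin{proof}
The differences $s_i-s_j$ define a class in $H^1(Y_W,\cF_{Y_W}(mL))$. It vanishes over the complement of $\varphi_W(Y_W\cap f^{-1}(X'))$, where the $s_i$ are themselves sections of $\cF_{Y_W}(mL)$. By Lemma \ref{lem-inj} the class is zero. So there are sections $c_i$ of $\cF_{Y_W}(mL)$ such that the $s_i+c_i$ glue. By Lemma \ref{lem-norm}, the result is a regular section on $W^\nu$.
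\end{proof}

\begin{prop}\label{prop-one}
If $\cC=\{W\}$, then $L$ is semi-ample.
\end{prop}

\begin{proof}
Here $f_*\cF_{Y_W}=\cI_{X'}$, so Lemma \ref{lem-ext} shows that $H^0(X,mL)\to H^0(X',mL)$ is surjective for $m\geq q$. Fix an integer $m_0\geq\max\{2,q\}$ such that $m_0L|_{X'}$ is free, $m_0L_W$ is Cartier, and $m_0L\sim h_W^*(m_0L_W)$. Below, $m$ and $m'$ are powers of $m_0$.

Let $\Lambda_m\subset H^0(V_W,mL_W)$ be the image of $H^0(X,mL)$. Its base locus does not meet $\Sigma=\varphi_W(Y_W\cap f^{-1}(X'))$. These base loci decrease with $m$, and we fix $m$ for which the base locus is smallest. It is enough to show that it is empty. Suppose that it is not. We adapt the X-method in the form of \cite[Lemma 4.4]{source}.

On a sufficiently high smooth model $V$ of $V_W$, projective over $S$, we have
$$
qL_W\sim_\bR K_V+B_V+M_V+H,
$$
where $B_V$ and $M_V$ are the discriminant and moduli divisors of $\varphi_W$. The support of $B_V$ has simple normal crossings, and $M_V+H$ is nef and big over $S$. By \eqref{disc}, the divisor $B_V^{\geq1}$ lies over $\Sigma$. Since $(V,\{B_V\})$ is klt, \eqref{disc} also shows that every section of $m'L_W-\lfloor B_V\rfloor$ is integrable on $Y_W$. Hence
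\begin{equation}\label{sat}
H^0(V,m'L_W-\lfloor B_V\rfloor)\subset\Lambda_{m'}.
\end{equation}
If $\Lambda_m=0$, then $\Sigma=\emptyset$ and $\lfloor B_V\rfloor\leq0$. Shokurov's nonvanishing theorem \cite[Theorem 4.1]{source} and \eqref{sat} then contradict the choice of $m$.

So we may assume that $mL_W\sim P+R$ on $V$, where $R\neq0$ is the fixed divisor of $\Lambda_m$ and the moving part $P$ is free. The divisor $R$ is disjoint from $B_V^{\geq1}$. After further blow-ups, Kodaira's lemma and a perturbation give a small effective divisor $\Theta$ and a number $c>0$ such that $M_V+H-\Theta$ is ample and
$$
B_V+cR+\Theta=F+B'.
$$
Here the support has simple normal crossings, $F$ is a component of $R$ but not of $B'$, and $\Supp(B')^{\geq1}=\Supp B_V^{\geq1}$. In particular, $\lfloor B'\rfloor\geq\lfloor B_V\rfloor$ and $\lfloor B'|_F\rfloor\leq0$. For $m'\gg0$, the divisor
$$
m'L_W-(K_V+F+B')\sim_\bR(m'-q-cm)L_W+cP+(M_V+H-\Theta)
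$$
is ample. By the Kawamata--Viehweg vanishing theorem and the nonvanishing theorem on $F$, some section of $m'L_W-\lfloor B'\rfloor$ does not vanish along $F$. It belongs to $\Lambda_{m'}$ by \eqref{sat}. This contradicts the choice of $m$.
\end{proof}

\begin{rem}\label{rem-big}
If $N$ is big over $S$ on $W$, we may take $h_W$ to be the identity. The proof then shows that, whenever $m_0\geq\max\{2,q\}$ and $m_0L|_{X'}$ is free, $m_0^jL$ is free for some $j$. Using two large primes, we see that freeness of all large multiples passes from $X'$ to $X$. Adding the strata in increasing order of dimension, we recover \cite[Theorem 1.1]{source}.
\end{rem}

\begin{prop}\label{prop-many}
Suppose that any two members of $\cC$ are joined by a sequence of members in which consecutive terms are comparable under inclusion. Put $C=\bigcup_{W\in\cC}W$. If $\kappa_S(C,L)=\nu_S(C,L)$, then $L$ is semi-ample.
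\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We show that $L$ is semi-ample on each $Y_W$. Let $W'\subset W$ be a minimal member of $\cC$. By Proposition \ref{prop-one}, $L$ is semi-ample on $X'\cup W'$. A subvariety of $W_1$ with image $W'$ dominates $V_W$, by Lemma \ref{lem-ab} (1). Hence $L_W$ is semi-ample.
\end{step}

\begin{step}
We show that $L$ is semi-ample on $Y_\cC$. The set $X\setminus X'$ is connected by hypothesis, and $f$ has connected fibers over it. So $Y_\cC$ is connected. Fix $b>0$ such that $bL$ is free on every component. For a stratum $\Gamma$ of $Y_\cC$, put
$$
R(\Gamma)=\bigoplus_{j\geq0}H^0(\Gamma,jbL).
$$
This is a finitely generated normal domain of dimension $\nu_S(\Gamma,L)+1$. Each such $\Gamma$ contained in $Y_W$ dominates $V_W$. By connectedness, the number $\nu_S(\Gamma,L)$ is therefore independent of $\Gamma$, and equal to $e=\nu_S(C,L)$. It follows that the finite homomorphisms $R(\Gamma)\to R(\Gamma')$, for $\Gamma'\subset\Gamma$, are injective.

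Let $K$ be the inverse limit of the fields $\Frac R(\Gamma)$. It is a subfield of each of them, and it contains the section ring of $bL|_C$. Since $\kappa_S(C,L)=e$, it has transcendence degree $e+1$. So each $\Frac R(\Gamma)$ is finite over $K$.

Consider the graph whose vertices are the pairs $(\Gamma,\iota)$, where $\iota\colon\Frac R(\Gamma)\to\overline K$ is a $K$-embedding, and whose edges are given by restricting embeddings. Finite limits commute with $\otimes_K\overline K$. Hence the locally constant $\overline K$-valued functions on this graph form the ring $K\otimes_K\overline K=\overline K$, and the graph is connected. So the integral closure of $\iota R(\Gamma)$ in $\overline K$ is the same for all vertices.

Thus the coefficients of the minimal polynomial over $K$ of any element of $R(\Gamma)$ are integral over every $R(\Gamma')$, and by normality they lie in every $R(\Gamma')$. In other words, each $R(\Gamma)$ is integral over the normal domain
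$$
R=\varprojlim R(\Gamma)=\bigoplus_{j\geq0}H^0(Y_\cC,jbL).
$$
A common zero of the elements of $R$ of positive degree would then be a base point of $bL$ on a component. So $L$ is semi-ample on $Y_\cC$.

Let $g\colon Y_\cC\to Z=\Proj R$ be the associated contraction. The variety $Z$ is normal, every stratum of $Y_\cC$ dominates it, and $g|_{Y_W}$ factors through $\varphi_W$. Fix $m\geq q$ such that $mL|_{X'}$ is free and $mL\sim g^*A$ on $Y_\cC$, with $A$ ample.
\end{step}

\begin{step}\label{step-av}
We show that every $s\in H^0(X',mL)$ extends to $X$. Take $s_i$ and $s_W$ as in Lemma \ref{lem-ext}. Let $\widetilde Z\to Z$ be a finite normal Galois cover with generic point $\eta$. We choose it so that the components of $\Gamma\times_Z\eta$ are geometrically irreducible for all strata $\Gamma$ of $Y_\cC$. By a \emph{piece} we mean a connected component of $Y_W\times_Z\eta$ for some $W\in\cC$. The pieces cover $Y_\cC\times_Z\eta$, which is connected because $g$ is a contraction.

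A piece $\alpha$ of $Y_W\times_Z\eta$ determines a component of $V_W\times_Z\widetilde Z$. Let $V_\alpha$ be its normalization, and let $(Y_\alpha,B_\alpha)\to V_\alpha$ be the basic slc-trivial fibration induced by $\varphi_W$. Since $Y_\alpha\to\widetilde Z$ is a contraction, the pull-back of $s_W$ to $Y_\alpha$ comes from a section $s_\alpha\in H^0(\widetilde Z,A)$. The Galois group permutes the sections $s_\alpha$. Define the vector space
$$
J_\alpha=\{u\in H^0(\widetilde Z,A)\ :\ u\text{ is integrable on }Y_\alpha\}.
$$

Suppose that distinct pieces $\alpha$ and $\beta$, over $W$ and $W'$, meet. They share a component of $\Gamma\times_Z\eta$, where $\Gamma$ is a component of $Y_W\cap Y_{W'}$. This gives horizontal strata of $(Y_\alpha,B_\alpha)$ and $(Y_\beta,B_\beta)$ which are birational to each other and crepant over $(\Gamma,B_\Gamma)$. The two notions of a vertical valuation on them agree: both mean that $\nu_S(\cdot,N)<n$ on the center. So the two notions of integrability agree, and Lemma \ref{lem-test} gives $J_\alpha=J_\beta$. Moreover,
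$$
s_W-s_{W'}=(s_W-s_i)-(s_{W'}-s_i)
$$
is integrable on $\Gamma$. By the same lemma, $s_\alpha-s_\beta\in J_\alpha$.

By connectedness, $J=J_\alpha$ is independent of $\alpha$, and all the $s_\alpha$ are congruent modulo $J$. Let $t\in H^0(Z,A)$ be the average of the Galois conjugates of one of them. Then $t-s_\alpha\in J$ for every $\alpha$. Hence $g^*t-s_W$ is integrable on $Y_W$, and so is $g^*t-s_i$ over $U_i$. This holds for every $W$, so $g^*t-s_i$ is a section of $\cF(mL)$ over $U_i$. It thus comes from some $c_i\in H^0(U_i,\cI_{X'}(mL))$. The sections $s_i+c_i$ glue, because their differences lie in $\cI_{X'}(mL)=f_*\cF(mL)$ and vanish on $Y_\cC$. This is the required extension.
\end{step}

\begin{step}
By Step \ref{step-av}, $mL$ has no base point on $X'$. Any other point of $X$ is $f(y)$ for some $y\in Y_\cC$. Put $\Sigma=g(Y_\cC\cap f^{-1}(X'))$. Every section of $mL$ on $X$ pulls back to $g^*t$ for some $t\in H^0(Z,A)$. So $f(y)$ is not a base point if $g(y)\in\Sigma$. Otherwise, choose a section $t$ of a multiple of $A$ which vanishes on $\Sigma$ but not at $g(y)$. A high power of $g^*t$ is a section of $\cF$ twisted by a multiple of $L$. It gives a section on $X$ which does not vanish at $f(y)$. \qedhere
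\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $L$ is $\pi$-semi-ample, then both sides of \eqref{crit} equal the dimension of the image of $T$ under the associated morphism.

Conversely, assume \eqref{crit}. We may suppose that $S$ is affine. Taking $T$ to be a single stratum, we see that $L$ is abundant over $S$ on every qlc stratum. Replace $q$ with $q+1$. By Lemma \ref{lem-ab} (3), $N=qL-\omega$ is still nef and log abundant, and now $L$ descends to the base of the contraction for $N$ on each stratum.

Call $\nu_S(W,N)$ the \emph{level} of $W$. It is monotone under inclusion, by Lemma \ref{lem-ab} (1). A \emph{cluster} is a class of the equivalence relation generated by inclusions between qlc strata of equal level. List the clusters $\cC_1,\dots,\cC_r$ in nondecreasing order of level. Let $X_i$ be the union of $X_{-\infty}$ and the members of $\cC_1,\dots,\cC_i$. The qlc strata of $X_i$ are exactly these members.

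Let $W\in\cC_i$, and let $\Gamma\subset W\cap X_{i-1}$ be a subvariety. If $\Gamma\subset X_{-\infty}$, then $\nu_S(\Gamma,N)<\nu_S(W,N)$ by (b). Otherwise $\Gamma$ lies in a qlc stratum $W'\subset W\cap X_{i-1}$, because outside $X_{-\infty}$ an intersection of qlc strata is a union of qlc strata \cite[Theorem 6.3.11]{book}. As $W'\notin\cC_i$, its level is smaller than that of $W$, and the same inequality follows. Thus (S1) and (S2) hold for $X_{i-1}\subset X_i$. By Proposition \ref{prop-many} and induction, $L$ is semi-ample on $X_r=X$.
\end{proof}

\section{On moduli divisors}\label{sec6}

By a \emph{Hodge datum} on a smooth variety $U$, we mean a polarizable variation of integral Hodge structure $\bV$ and a complex subvariation $\bE\subset\bV_\bC$ such that the smallest nonzero step $F$ of the Hodge filtration of $\bE$ has rank one. Let $X$ be a projective simple normal crossing compactification of $U$. On a Galois Kawamata cover with unipotent local monodromies, the canonical extension of $F$ is nef \cite{ka81}. It descends, as a $\bQ$-line bundle, to a class $M$ on $X$, which we call a \emph{Hodge divisor}. This construction commutes with pull-back. A \emph{Hodge $\bR$-divisor} is a nonnegative real combination of Hodge divisors, up to $\sim_\bR$.

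Let $E$ be a fiber of $\bE$. The line $F$ defines a holomorphic map $\Phi$ from the universal cover of $U$ to $\bP(E)$. The curvature form of the Hodge metric on $F$ is semipositive, and its kernel is that of $d\Phi$. Its powers compute the intersection numbers of $M$ (see \cite[Theorem 5.20]{kollar}). Therefore
\begin{equation}\label{rank}
\nu(M)=\text{the generic rank of }\Phi .
\end{equation}

The moduli divisor of a basic slc-trivial fibration is, on a sufficiently high model, the restriction of a Hodge $\bR$-divisor on a compactification. Let us indicate where this is found. The proof of \cite[Theorem 5.1]{fh} writes it as a convex combination of moduli divisors with rational coefficients. After unipotent reduction, each of these is a rank one eigensheaf, for a cyclic covering group, of the extended last Hodge piece of a geometric variation of mixed Hodge structure (see \cite[Proposition 6.3]{f22} and \cite[Sections 4 and 5]{ffl}). It thus lies in a single weight-graded piece. A covering transformation is a birational map, and the two projections from a resolution of its graph give morphisms of variations which are isomorphisms on the last Hodge piece \cite[Lemma 4.3]{ffl}. So it acts on the smallest rational subvariation containing that piece. We take $\bE$ to be the corresponding eigenspace.

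The descent to the period image in the next proposition goes back to Ambro \cite{am05}; see also \cite{bfmt} for the study of such Hodge lines.

\begin{prop}\label{prop-hodge}
Let $M$ be a Hodge $\bR$-divisor on a smooth projective variety $X$. After replacing $X$ with a higher model, there are a contraction $X\to P_0$ onto a smooth projective variety and a nef $\bR$-divisor $M_0$ on $P_0$ such that $M$ is $\bR$-linearly equivalent to the pull-back of $M_0$ and $K_{P_0}+kM_0$ is big for every $k\gg0$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}\label{h1}
We normalize each Hodge datum occurring in $M$ so that \emph{a loop which acts on $\bE$ as a scalar acts trivially on $\bV$}. By semisimplicity \cite{de87}, we may assume that $\bE$ is irreducible. Then the values of $\Phi$ on any nonempty open set span $E$. Note that an automorphism of $E$ is a scalar if it fixes each line in a connected family of lines spanning $E$.

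The local system $\det\bE$ has finite order \cite[Corollaire 4.2.8]{de71}. So all scalars in the monodromy group of $\bE$ are $r$-th roots of unity for some $r$. Replace $\bE$ with the irreducible subvariation of $\bE^{\otimes r}$ containing $F^{\otimes r}$. This multiplies the Hodge divisor by $r$. A loop which is a scalar on the new $\bE$ fixes all the lines $F$. It is therefore a scalar on the old $\bE$, and trivial on the new one. Finally, replace $\bV$ with the part of $\bV^{\otimes r}$ fixed by the kernel of the monodromy of $\bE$. This is a sum of isotypic components, and hence a subvariation.
\end{step}

\begin{step}
Period maps are algebraic onto their images \cite[Theorem 1.1]{bbt}. So we may assume that there is a contraction $X\to P_0$ which is birationally the Stein factorization of the product of the period maps of our data. Shrink $U$ so that it is a topological fiber bundle over an open set $U_0\subset P_0$. A loop in a fiber fixes the Hodge filtration at its base point, and also at all nearby points. So it acts on each $\bE$ as a scalar, and trivially on each $\bV$. Hence the data descend to $U_0$, where their joint period map is generically immersive. We may assume that $P_0$ is smooth and that $P_0\setminus U_0$ is a simple normal crossing divisor. This defines $M_0$.
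\end{step}

\begin{step}\label{h3}
Let $(\bV,\bE)$ be one of the data on $U_0$, with Hodge divisor $M'$, and put $\rho=\nu(M')$. Let $D$ be a boundary component whose local monodromy $\gamma$ on $\bV$ is nontrivial. We claim that $\nu(M'|_D)<\rho$. Suppose that this is false.

Pass to a Kawamata cover. Take coordinates $(s,w)$ at a general point of a divisor $D'$ over $D$, such that the cover is $(s,w)\mapsto(s^e,w)$. Write $\gamma^e=\exp(2\pi\sqrt{-1}\,\mathfrak n)$ on $E$, with $\mathfrak n$ nilpotent. By the nilpotent orbit theorem \cite{schmid},
$$
\Phi(s,w)=[\,s^{\mathfrak n}\xi(s,w)\,]
$$
for a nowhere vanishing holomorphic $E$-valued function $\xi$. Let $E_\bullet$ be the weight filtration of $\mathfrak n$, and let $l$ be minimal with $\xi(0,w)\in E_l$. The graded piece $E_l/E_{l-1}$ of the limit variation gives a Hodge datum on a dense open subset of $D'$. Its line is spanned by the class of $\xi(0,w)$. Canonical extensions are exact and compatible with restriction to $D'$ (see \cite{ka81} and \cite{cks}). So the line bundle $M'|_{D'}$ has a nonzero map to the extension of this line. The latter thus has numerical dimension at least $\rho$. By \eqref{rank}, we may assume that
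$$
\xi,\ \partial_{w_1}\xi,\ \dots,\ \partial_{w_\rho}\xi
$$
are linearly independent modulo $E_{l-1}$ along $s=0$.

Since $\Phi$ has rank at most $\rho$, there are holomorphic functions $c_j$ with
$$
s\partial_s\xi+\mathfrak n\xi=c_0\xi+\sum_{j=1}^\rho c_j\partial_{w_j}\xi .
$$
Put $s=0$ and reduce modulo $E_{l-1}$. As $\mathfrak nE_l\subset E_{l-2}$, each $c_j$ vanishes on $s=0$. Write $c_j=sb_j$. Choose new coordinates $(s,w')$, with $w'=w$ on $s=0$, in which the vector field $\partial_s-\sum_{j\geq1}b_j\partial_{w_j}$ becomes $\partial_s$. Multiplying $\xi$ by a unit removes $b_0$. The equation now reads $s\partial_s\xi=-\mathfrak n\xi$. Since $k+\mathfrak n$ is invertible for $k>0$, the Taylor expansion shows that $\xi$ is independent of $s$ and that $\mathfrak n\xi=0$.

Thus all values of $\Phi$ near our point occur among the lines $[\xi(0,w)]$. So these lines span $E$, and $\mathfrak n=0$. In the original coordinates, $\Phi$ is then holomorphic across $s=0$ and satisfies $\Phi(\zeta s,w)=\gamma\Phi(s,w)$ for an $e$-th root of unity $\zeta$. Hence $\gamma$ fixes each line $[\xi(0,w)]$ and is a scalar on $E$. This contradicts Step \ref{h1}.
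\end{step}

\begin{step}
Let $D$ and $M'$ be as in Step \ref{h3}, let $A$ be any ample $\bQ$-divisor, and put $n=\dim P_0$. Choose $A'$ such that $A'$ and $A'+D$ are very ample. Filtering sections by their order along $D$ gives
$$
\vol(kM'+A-D)\geq(kM'+A)^n-n\,(kM'+A+A')^{n-1}\cdot D .
$$
As polynomials in $k$, the first term on the right has degree $\rho$, and the second has smaller degree. So $kM'+A-D$, and hence $kM_0+A-D$, is big for $k\gg0$.

Let $D_1,\dots,D_r$ be the boundary components with nontrivial local monodromy on some $\bV$. All our variations extend to the complement of $\sum D_j$ \cite{schmid}. A variety carrying a polarized variation with generically immersive period map is of log general type (see \cite{zuo} and \cite[Theorem 1.1]{bc}). Hence $K_{P_0}+\sum D_j-rA$ is big for a small ample $A$. Adding the big divisors $kM_0+A-D_j$ gives the result. \qedhere
\end{step}
\end{proof}

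\section{Proof of Theorem \ref{main2}}\label{sec7}

We will use the fact that a klt pair, projective over a base, has a good minimal model over the base if $\kappa_\iota=\kappa_\sigma\geq0$ for its log canonical divisor on a very general fiber (see \cite[Lemma 2.13]{hh}). The division into two cases below is a familiar device; compare \cite{hh}.

\begin{prop}\label{prop-ab}
Let $X\to W$ be a birational morphism from a smooth projective variety to a complete normal variety, and let $L$ be the pull-back of a nef line bundle on $W$. Suppose that
$$
qL\sim_\bR K_X+B+M+N,\qquad q>0,
$$
where
\begin{itemize}
\item[(1)] $M$ is a Hodge $\bR$-divisor, and $N$ is the pull-back of a nef and big $\bR$-divisor under a contraction $X\to V$ onto a projective variety,
\item[(2)] $\Supp B$ has simple normal crossings, the negative part of $B$ is exceptional over $W$, and $B^{>1}$ does not dominate $V$,
\item[(3)] $L$ is semi-ample on the components of $B^{>1}$ and abundant on the strata of $B^{=1}$.
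\end{itemize}
If $(\mathrm A_d)$ holds for $d=\dim X-\dim V$, then $\kappa(L)=\nu(L)$.
\end{prop}

\begin{proof}
The hypotheses are preserved by crepant log resolutions. So we may assume that $X\to P_0$ from Proposition \ref{prop-hodge} is a morphism. Let $X\to P$ be the Stein factorization of $X\to P_0\times V$. Write $B=\Delta_0+T-E$, where $T=B^{\geq1}$ and $-E$ is the negative part. Then $(X,\Delta_0)$ is klt. Fix an integer $k>2\dim X$ and put
$$
D=K_X+\Delta_0+M+N+kL\sim_\bR(q+k)L+E-T .
$$

\setcounter{step}{0}
\begin{step}
Suppose that $D$ is not pseudo-effective. Take a small ample $\bR$-divisor $A$ such that $D+A$ is not pseudo-effective, and take $\Theta\sim_\bR M+N+A$ such that $(X,\Delta_0+\Theta)$ is klt. By \cite{bchm}, a $(D+A)$-minimal model program with scaling ends with a Mori fiber space $X'\to Z$. Each contracted ray is $(K+\Delta_0+\Theta)$-negative. By the bound on lengths of extremal rays and the choice of $k$, it is $L$-trivial. So $L$ stays nef and Cartier, and it descends to $Z$.

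The divisor $E-T+A$ is negative on general curves in the fibers of $X'\to Z$. Hence some component $T_1$ of $T$ dominates $Z$. By (3),
$$
\kappa(L)=\kappa(L|_{T_1})=\nu(L|_{T_1})=\nu(L).
$$
From now on we assume that $D$ is pseudo-effective.
\end{step}

\begin{step}
Write $T=T^h+T^v$ for the horizontal and vertical parts over $P$. By (2), $T^h$ is reduced. Put $\delta=q/(q+k+1)$ and $\Delta=\Delta_0+(1-\delta)T^h$. Then $(X,\Delta)$ is klt, and on a very general fiber over $P$ we have
\begin{equation}\label{fiber}
K_X+\Delta\sim_\bR qL+E-\delta T^h\sim_\bR\delta D+\delta L+(1-\delta)E .
\end{equation}
By $(\mathrm A_d)$, the pair $(X,\Delta)$ has a good minimal model $X'$ over $P$. Let $X'\to Z$ be its ample model over $P$.

Let $F'$ be a very general fiber of $X'\to Z$, and let $F$ be the corresponding fiber of a common resolution of $X$ and $X'$. We claim that $L|_F$ is torsion. We may assume that $\dim F>0$. On $F$, the pull-back of $K_X+\Delta$ is $\bR$-linearly equivalent to a divisor exceptional over $F'$. Take degrees in \eqref{fiber} with respect to an ample divisor of $F'$. The pseudo-effective divisors $D$, $L$, and $E$ then all have degree zero on $F$, and hence so does $T^h$. So the pull-backs of $E$ and $T^h$ to $F$ are exceptional over $F'$. By \eqref{fiber}, $L|_F$ is $\bR$-linearly equivalent to an exceptional divisor. This divisor is nef, so it is anti-effective by the negativity lemma, and therefore zero. The claim follows.

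By flattening, as in the proof of \cite[Proposition 2.1]{ka85}, $L$ is birationally and up to $\sim_\bQ$ the pull-back of a nef $\bQ$-divisor on a projective resolution $Z_1$ of $Z$.
\end{step}

\begin{step}
Take a log resolution $u\colon\widetilde X\to X$ which maps to $Z_1$. Write $K_{\widetilde X}+\widetilde\Delta=u^*(K_X+\Delta)+E_1$, with $(\widetilde X,\widetilde\Delta)$ klt and $E_1$ effective and $u$-exceptional. On a very general fiber over $Z_1$, this divisor has $\kappa_\iota=\kappa_\sigma=0$. So there is a good minimal model over $Z_1$, and its ample model $Z_2$ is birational over $Z_1$. The canonical bundle formula (see \cite[Theorem 4.1]{am05} and \cite[Theorem 3.1]{fg12}) gives a klt pair $(Z_2,\Delta_2)$ whose log canonical divisor pulls back to that of this minimal model, up to $\sim_\bR$. Thus, for every $\bR$-divisor $Q$ on $Z_1$, the divisors
\begin{equation}\label{same}
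K_{\widetilde X}+\widetilde\Delta+Q\quad\text{and}\quad K_{Z_2}+\Delta_2+Q
\end{equation}
have the same $\kappa_\iota$ and the same $\kappa_\sigma$. In particular, $K_{Z_2}+\Delta_2$ is big over $P$.

The divisor $N$ comes from a nef divisor on $P$ which is big over $P_0$. So $K_{Z_2}+\Delta_2+cN$ is big over $P_0$ for $c\gg0$. By weak positivity \cite[Chapter V, Theorem 4.1]{nakayama}, the divisor $K_{Z_2/P_0}+\Delta_2+cN$ is pseudo-effective. A divisor which is pseudo-effective and big over $P_0$ becomes big when we add the pull-back of a big divisor on $P_0$. By Proposition \ref{prop-hodge}, we conclude that
\begin{equation}\label{big}
K_{Z_2}+\Delta_2+c(M+N)\ \text{ is big for }c\gg0 .
\end{equation}
\end{step}

\begin{step}
Put $Q=M+N+(k+1)L$, which comes from a nef divisor on $Z_1$, and put $D'=K_X+\Delta+Q$. Then
$$
D'\sim_\bR D+L+(1-\delta)T^h\sim_\bR(q+k+1)L+E-\delta T^h-T^v .
$$
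The first expression shows that $D'$ is pseudo-effective and that $\kappa_\sigma(D')\geq\nu(L)$. The second shows that $\kappa_\iota(D')\leq\kappa(L)$, because $E$ is exceptional over $W$.

We finish with the argument of \cite[Lemma 4.4]{bz}. By \eqref{big}, we can write $K_{Z_2}+\Delta_2+cQ\sim_\bR A+R$ with $A$ ample and $R\geq0$. For small $\varepsilon>0$,
$$
(1+\varepsilon)(K_{Z_2}+\Delta_2+Q)\sim_\bR K_{Z_2}+\Delta_2+\varepsilon R+\bigl(\varepsilon A+(1+\varepsilon-\varepsilon c)Q\bigr),
$$
and the last summand is ample. So the right side is, up to $\sim_\bR$, the log canonical divisor of a klt pair with big boundary. It is pseudo-effective, and hence has a good minimal model by \cite{bchm}. By \eqref{same}, $\kappa_\iota(D')=\kappa_\sigma(D')$. Therefore $\kappa(L)\geq\nu(L)$. \qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $S$ is affine. We prove (i) by induction on the dimension of the qlc stratum $W$. Apply the canonical bundle formula to the fibration in Lemma \ref{lem-norm}. On a sufficiently high resolution $W_1$, projective over $S$, we get
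$$
qL\sim_\bR K_{W_1}+B_1+M_1+N .
$$
Here $\Supp B_1$ has simple normal crossings, the negative part of $B_1$ is exceptional over $W^\nu$, and $M_1$ is the restriction of a Hodge $\bR$-divisor. We may assume that $h\colon W_1\to V$ is a contraction for $N$ as in Definition \ref{def-ab}.

By \eqref{disc}, $B_1^{>1}$ is mapped into $X_{-\infty}$. So $L$ is semi-ample on it, and by (b) it does not dominate $V$. Again by \eqref{disc}, each stratum of $B_1^{=1}$ is mapped into $X_{-\infty}$ or onto a smaller qlc stratum. By induction, $L$ is abundant over $S$ on it. Hence Proposition \ref{prop-ab} applies to a very general fiber of the Stein factorization of $W_1\to S$. This proves (i).

For (ii), we follow the proof of Theorem \ref{main1}, using (i) in order to replace $q$ with $q+1$. The strict inequalities persist by Lemma \ref{lem-ab} (3). So every cluster has exactly one member, and Proposition \ref{prop-one} takes the place of Proposition \ref{prop-many}.
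\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $S$ be affine, and suppose that $L$ is semi-ample on $X'=\Nqklt(X,\omega)$, the union of $X_{-\infty}$ and all qlc strata other than $X$. The inductive step above, with $W=X$, shows that $L$ is abundant over $S$. Replace $q$ with $q+1$, so that (S1) holds for $\cC=\{X\}$. If (S2) holds, we apply Proposition \ref{prop-one}. Otherwise some subvariety lying over $X'$ dominates $V_X$. Then $L_X$ is semi-ample, and so is $L$, because $X$ is normal. The converse is clear.
\end{proof}

\section{Examples and comments}\label{sec8}

\begin{ex}[Condition \eqref{crit} is not automatic]\label{ex1}
Put $i=\sqrt{-1}$, $E=\bC/\mathbb Z[i]$, and $\tau=(1+i)/2$. Let $Y_0$ be the quotient of $E\times\bP^1$ by the free involution $(z,x)\mapsto(z+\tau,-x)$. The function $t=x^2$ defines a contraction $h\colon Y_0\to\bP^1$. Let $D_0$, $D_1$, $D_\infty$ be the reduced fibers over $0$, $1$, $\infty$. Then $D_1=E$ and $D_\infty=E/\langle\tau\rangle$. Since $h^*(0)=2D_0$, we have $h_*\cO_{Y_0}(D_0)=\cO_{\bP^1}$. The form
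$$
\Omega=\frac{2x\,dx}{x^2-1}\wedge dz
$$
descends to $Y_0$ and has divisor $D_0-D_1-D_\infty$. Its residue is $dz$ on $D_1$ and $-2\,dz$ on $D_\infty$.

Take three copies $Y_j$ of $Y_0$, indexed by $j\in\mathbb Z/3$. Glue $D_\infty\subset Y_j$ to $D_1\subset Y_{j+1}$ by the isomorphism $z\mapsto(1+i)z$. The result is a complete simple normal crossing surface $Y$. The maps $h$ glue to a morphism $f\colon Y\to X$ onto a cycle of three smooth rational curves. Let $-B$ be the sum of the three copies of $D_0$. Then $f_*\cO_Y(-B)=\cO_X$.

The line bundle $\cO_Y(K_Y+B)$ is trivialized on each $Y_j$ by $\Omega$. Two multiples $c_j\Omega$ and $c_{j+1}\Omega$ glue when their residues are opposite, that is, when
$$
-2c_j+(1+i)c_{j+1}=0 .
$$
Hence $K_Y+B\sim f^*\omega$, where $\omega\in\Pic^0(X)\simeq\bC^*$ has monodromy $(1-i)^3$. By \cite[Theorem 4.9]{f17b}, $[X,\omega]$ is a quasi-log canonical pair. Its qlc strata are the three components and the three nodes.

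Take $L=\omega$ and $q=1$, so that $qL-\omega=0$. All hypotheses of Theorem \ref{main1} hold, and $L$ is trivial on each qlc stratum. But $|1-i|\neq1$, so $L$ is not torsion. Thus $\kappa(X,L)=-\infty$ and $\nu(X,L)=0$. In particular, the gluing theorem of \cite{fg14} and \cite{hx} does not extend to quasi-log canonical pairs, and the inequalities in Theorem \ref{main2} (ii) cannot be omitted.
\end{ex}

\begin{ex}[Condition (b) is needed]\label{ex2}
Let $X\subset\bP^2$ be the union of a smooth conic $W$ and its tangent line $X_{-\infty}$ at a point $p$. Then $\cI_{X_{-\infty}}=\cO_W(-2p)$ and $\Pic^0(X)\simeq\bC$. Let $\omega$ be a nonzero element of $\Pic^0(X)$. The inclusion $(W,2p)\to X$ makes $[X,\omega]$ a quasi-log scheme whose only qlc stratum is $W$. Take $L=\omega$ and $q=1$. Then $L$ is trivial on $X_{-\infty}$ and on $W$. So \eqref{crit} and all hypotheses of Theorem \ref{main1} except (b) hold, but $L$ is not semi-ample.
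\end{ex}

\begin{rem}
Let $X$ be an elliptic curve with $\omega=0$. Torsion line bundles show that, without bigness, semi-ampleness cannot be improved to freeness of all large multiples, or of a bounded multiple. Non-torsion line bundles of degree zero show that (a) is needed in Theorem \ref{main2}. We have not determined whether (a) is needed in Theorem \ref{main1}.
\end{rem}

\end{document}
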